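\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\begin{document}

\title{Binary branching and weighted interlace polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weighted interlace polynomial $q(G)$ of an $n$-vertex graph can be evaluated with a binary computation tree of at most $2^{n}$ leaves, and for some graphs pendant-twin reductions remove all the branching. We determine the algebraic points $(x,y)$ at which the base 2 can be lowered for every graph. On the lines $x=1$, $x=y$ and $y-1=\pm2^{j}(x-1)$, $j\geq1$, there is an algorithm with running time $(2-\varepsilon)^{n}$. At any other point such an algorithm would refute the strong exponential time hypothesis, even if it handled only unweighted graphs. Apart from the line $x+y=2$, where simple graphs are trivial, simple graphs already suffice for this conclusion. The same dichotomy holds when $n$ is replaced by the size of the largest component that survives the pendant-twin reductions.

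\bigskip

Keywords. interlace polynomial, vertex weight, computation tree, pendant vertex, twin vertex, nullity, Hamming code, matrix multiplication, strong exponential time hypothesis

\bigskip

Mathematics Subject Classification. 05C31, 05C50, 68Q17
\end{abstract}

\section{Introduction}

The interlace polynomials of Arratia, Bollob\'{a}s and Sorkin \cite{A2,A} record the ranks and nullities, over $\F$, of the principal submatrices of an adjacency matrix. Traldi \cite{Tr} gave each vertex two weights and studied
\[
q(G)=\sum_{S\subseteq V(G)}\Big(\prod_{v\in S}\alpha(v)\Big)\Big(\prod_{v\notin S}\beta(v)\Big)(x-1)^{r(G[S])}(y-1)^{\nu(G[S])},
\]
where $r$ denotes rank and $\nu$ nullity. With weights the recursion for $q$ needs only two terms, so an $n$-vertex graph has a computation tree with at most $2^{n}$ leaves. Weights also allow twins and unlooped pendant vertices to be removed without branching. Traldi deduced that $q(G)$ can be evaluated in polynomial time when these reductions take $G$ apart completely, extending a theorem of Ellis-Monaghan and Sarmiento \cite{EMS}. He also bounded from below the number of leaves in computation trees that avoid one of the reductions. Polynomial-time evaluation extends to graphs of bounded clique-width (Courcelle \cite{Co}), with explicit bounds for treewidth due to Bl\"{a}ser and Hoffmann \cite{BH2}. For arbitrary graphs these methods do not improve on $2^{n}$.

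\bigskip

In this paper we decide when $2^{n}$ can be improved. Throughout, $x$ and $y$ are fixed algebraic numbers, weights lie in $\mathbb{Q}(x,y)$, algorithms are deterministic, and $O^{*}$ hides factors polynomial in the length of the input. If $x\neq1$ we put
\[
\lambda=x-1,\qquad t=\frac{y-1}{x-1}.
\]
The point $(x,y)$ is \emph{exceptional} if $x=1$ or $t\in\{1,\pm2,\pm4,\pm8,\ldots\}$.

The counting version of the strong exponential time hypothesis, \#SETH, asserts that for every $\varepsilon>0$ there is a $k$ such that the satisfying assignments of $k$-CNF formulas in $n$ variables cannot be counted in time $O^{*}((2-\varepsilon)^{n})$. It is implied by the usual hypothesis about satisfiability \cite{IP}.

\begin{theorem}
\label{main}(a) If $(x,y)$ is exceptional, then there is an $\varepsilon>0$ such that $q(G)$ can be evaluated in time $O^{*}((2-\varepsilon)^{n})$ for all weighted $n$-vertex graphs.

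(b) If $(x,y)$ is not exceptional and, for some $\varepsilon>0$, $q(G)$ can be evaluated in time $O^{*}((2-\varepsilon)^{n})$ for all unweighted $n$-vertex graphs, then \#SETH is false. If $t\neq-1$, it is enough that the algorithm handle simple graphs.
\end{theorem}

The proviso $t\neq-1$ is needed, because on that line $q$ of a simple graph is a product over the vertices. Part (b) applies, for instance, to $q(G;2,1)$, the number of nonsingular principal submatrices. In particular it applies to the computation of the whole polynomial.

\bigskip

Section 2 contains two preliminary lemmas. In Section 3 we prove part (a). In Section 4 we show that a sum of signs given by a sparse Boolean polynomial can be read from interlace polynomials, at a cost of barely more than one vertex per variable. Part (b) follows in Section 5, where we also see that no single $\varepsilon$ serves all the exceptional lines. In Section 6 we return to pendant-twin reductions. There we obtain an extension of Traldi's polynomial-time theorem, and an unconditional lower bound for computation trees that use all of his reductions.

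\bigskip

The earlier hardness results known to us do not identify the base of the exponential. Bl\"{a}ser and Hoffmann \cite{BH1} proved \#P-hardness at almost all points, and Whistler \cite{Wh} treats the point $(2,1)$. Under the counting exponential time hypothesis, Hoffmann \cite{Ho} obtained the bound $2^{\Omega(n/\log^{3}n)}$ for the independent set polynomial, which is the line $x=1$, and noted that his reductions apply to the interlace polynomial. Curticapean \cite{Cu} improved the bound for the independent set polynomial to $2^{\Omega(n)}$. Bj\"{o}rklund and Kaski \cite{BK} give lower bounds, in terms of the rank, for Tutte polynomials of binary matroids.

Several of our tools are borrowed. Section 3 combines a covering of the cube by Hamming balls, as in Dantsin et al.\ \cite{Da}, with Williams's use of matrix multiplication for binary constraints \cite{Wi}. The sorting device in Lemma \ref{triangle} is familiar from work on vertex-weighted triangles \cite{VW}. In Section 4, the encoding of path sums in a matrix goes back to Valiant \cite{Va}. The grids used there were suggested by the theorem of Brockett and Dobkin \cite{BD} that an $N\times N$ matrix can be applied to a fixed number of vectors with $N^{2}+o(N^{2})$ multiplications.

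\section{Weights and loops}

Graphs may have loops but not multiple edges, and a \emph{simple} graph has no loops. Ranks and nullities are taken over $\F$, and $0^{0}=1$. A symmetric matrix with zero diagonal is \emph{alternating}, and its rank is even. If $M$ is symmetric then $\im M=(\ker M)^{\perp}$ and $v^{T}Mv=\diag(M)\cdot v$ for every vector $v$.

Suppose $x\neq1$. Since $r(G[S])+\nu(G[S])=|S|$, we have
\begin{equation}
q(G)=\sum_{S\subseteq V(G)}\Big(\prod_{v\in S}\lambda\alpha(v)\Big)\Big(\prod_{v\notin S}\beta(v)\Big)\,t^{\nu(G[S])}.\label{sum}
\end{equation}
Thus $q(G)=\prod_{v}(\beta(v)+\lambda\alpha(v))$ if $t=1$. If $G$ is simple then $\nu(G[S])\equiv|S|\pmod2$, so replacing $t$ by $-t$ has the same effect as changing the sign of $\alpha$.

We call a vertex \emph{plain} if $(\alpha,\beta)=(1,1)$, \emph{neutral} if $(\alpha,\beta)=(1/\lambda,1)$, and \emph{forced} if $(\alpha,\beta)=(1/\lambda,0)$. A graph is unweighted if all its vertices are plain. Neutral vertices contribute no factor to (\ref{sum}). Forced vertices also contribute no factor, and they belong to every $S$ with a nonzero term.

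\begin{lemma}
\label{plain}If $G$ has $h$ vertices that are not plain, then $q(G)$ is an explicit linear combination of the values of $q$ on $2^{h}$ unweighted induced subgraphs of $G$.
\end{lemma}

\begin{proof}
If $G'$ is obtained by making a vertex $a$ plain, then $q(G)=\alpha(a)q(G')+(\beta(a)-\alpha(a))q(G-a)$. Apply this to each of the $h$ vertices.
\end{proof}

Loops can be removed by the standard passage from a symmetric matrix to an alternating matrix with one more row.

\begin{lemma}
\label{lift}Let $G$ have adjacency matrix $A$, and let $d=\diag(A)$. Let $G^{+}$ be the simple graph with adjacency matrix
\[
\begin{pmatrix}
A+dd^{T} & d\\
d^{T} & 0
\end{pmatrix},
\]
in which the old vertices keep their weights and the new vertex is neutral. Then $q(G^{+})=(1+t)q(G)$.
\end{lemma}

\begin{proof}
Fix $S\subseteq V(G)$, and restrict $A$ and $d$ to $S$. If $Av=0$ then $d\cdot v=v^{T}Av=0$. Hence $Av=d$ has solutions, and $d\cdot v$ has the same value for all of them.

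The kernel of $A+dd^{T}$ consists of $\ker A$ and the solutions of $Av=d$ with $d\cdot v=1$. The kernel of the bordered matrix consists of the pairs $(v,0)$ with $v\in\ker A$ and the pairs $(v,1)$ with $Av=d$ and $d\cdot v=0$. So one of the two nullities is $\nu(A)$ and the other is $\nu(A)+1$. Now use (\ref{sum}).
\end{proof}

\section{The exceptional lines}

We divide the subsets of $V(G)$ into cells, in each of which the matrices differ by perturbations of small rank. When $t$ is a power of 2, the sum over a cell becomes a combination of sums over triangles.

\begin{lemma}
\label{triangle}Let $P,Q,R$ be $D\times D$ matrices over a commutative ring. Let $\xi_{a},\xi'_{b},\xi''_{c}$, for $1\leq a,b,c\leq D$, be vectors over $\F$. Then
\[
\sum_{\xi_{a}+\xi'_{b}+\xi''_{c}=0}P_{ab}Q_{bc}R_{ca}
\]
can be computed with $O(D^{2.91})$ ring operations and operations on these vectors.
\end{lemma}

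\begin{proof}
Let $g=\lceil\sqrt{D}\rceil$. Sort the indices $c$ by $\xi''_{c}$, and cut the sorted list into at most $g$ intervals of length at most $g$. For each interval $J$, compute $\sum_{c\in J}Q_{bc}R_{ca}$ for all $a$ and $b$. This takes at most $g^{2}$ products of $g\times g$ matrices per interval. With Strassen's algorithm \cite{St} the total cost is $O(g^{3+\log_{2}7})=O(D^{2.91})$.

For given $a$ and $b$, the indices $c$ with $\xi''_{c}=\xi_{a}+\xi'_{b}$ are consecutive, and binary search locates them. They consist of at most $g$ whole intervals and at most $2g$ further indices. So $O(D^{2}g)$ more operations finish the computation.
\end{proof}

In the next lemma, and afterwards, square brackets around a statement denote its indicator.

\begin{lemma}
\label{update}Let $M$ be an $n\times n$ matrix and let $U,V$ be $n\times m$ matrices. Choose a matrix $M^{-}$ with $MM^{-}w=w$ for all $w\in\im M$. Then
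\[
2^{\nu(M+UV^{T})}=2^{\nu(M)-m}\sum_{c,c'\in\F^{m}}[Uc\in\im M]\,[Vc'\in(\ker M)^{\perp}]\,(-1)^{c'\cdot c+Vc'\cdot M^{-}Uc}.
\]
\end{lemma}

\begin{proof}
The left side counts the pairs $(v,c)$ with $Mv=Uc$ and $V^{T}v=c$. The indicator of the second equation is $2^{-m}\sum_{c'}(-1)^{c'\cdot c+Vc'\cdot v}$. The first equation is solvable only if $Uc\in\im M$, and then its solutions are $v=M^{-}Uc+w$ with $w\in\ker M$. Finally, the sum of $(-1)^{Vc'\cdot w}$ over these $w$ is $2^{\nu(M)}[Vc'\in(\ker M)^{\perp}]$.
\end{proof}

\begin{theorem}
\label{fast}If $t=\pm2^{j}$ with $j\geq1$, then $q(G)$ can be evaluated in time $O^{*}(2^{(1-\gamma)n})$ for all weighted $n$-vertex graphs, where $\gamma=j2^{-100j}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lift} we may assume that $G$ is simple. After changing the sign of $\alpha$ if necessary, we may assume that $t=2^{j}$.

Let $A$ be the adjacency matrix. For $S\subseteq V(G)$, let $M_{S}$ be the $n\times n$ matrix whose row $v$ is row $v$ of $A$ if $v\in S$, and row $v$ of the identity matrix otherwise. Then $\nu(M_{S})=\nu(G[S])$. Moving one vertex into or out of $S$ changes only the corresponding row of $M_{S}$, and the change does not depend on the rest of $S$.

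Put $r=100j$, $\ell=2^{r}-1$ and $m=3\lfloor n/(3\ell)\rfloor$. Choose $m$ disjoint groups of $\ell$ vertices. The Hamming code partitions the subsets of a group into balls of radius 1, each with $2^{r}$ elements. A \emph{cell} is specified by one ball for each group and one subset of the vertices outside the groups. The $2^{n-rm}$ cells partition the subsets of $V(G)$.

Fix a cell, with center $S_{0}$. A set $S$ in the cell is described by $m$ independent choices, the $g$th being to move one vertex of group $g$ or none. Hence
\[
M_{S}=M_{S_{0}}+UV^{T},
\]
where $U$ and $V$ have $m$ columns, and their $g$th columns depend only on the $g$th choice. (They are zero if no vertex is moved.)

Apply Lemma \ref{update} with $M=M_{S_{0}}$ and raise the identity to the $j$th power. This expresses $t^{\nu(G[S])}$ as a constant times a sum of $4^{jm}$ terms, indexed by $j$ pairs $(c,c')$. Fix the pairs, and regard the term as a function of the $m$ choices. Its sign is a product of factors that each depend on at most two choices, since the exponent is a constant plus a bilinear function of $U$ and $V$. Its indicators together say that a sum of $m$ vectors, the $g$th determined by the $g$th choice, vanishes in
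\[
\big(\F^{n}/\im M\oplus\F^{n}/(\ker M)^{\perp}\big)^{j}.
\]
The weight of $S$ in (\ref{sum}) is a product of factors that each depend on at most one choice.

Divide the choices into three classes of size $m/3$, so that each class has $D=2^{rm/3}$ joint values. Every factor depends on at most two classes. So the weighted sum of our term over the cell has the form treated in Lemma \ref{triangle}, and it can be found in time $O^{*}(D^{2.91})=O^{*}(2^{0.97rm})$. All the numbers involved have polynomial length. The total time is, up to a polynomial factor,
\[
2^{n-rm}\cdot4^{jm}\cdot2^{0.97rm}=2^{n-jm},
\]
and $m\geq n2^{-r}-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
Theorem \ref{fast} and the product formula for $t=1$ leave only the line $x=1$. There $q(G)$ is a weighted sum over independent sets of unlooped vertices. Looped vertices and isolated vertices contribute simple factors and can be removed. If a vertex $a$ remains, either exclude it, or include it and exclude its neighbors. The two branches have at most $n-1$ and $n-2$ vertices, so the running time is $O^{*}(1.62^{n})$.
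\end{proof}

\section{Boolean polynomials and nullities}

Two identities allow us to extract information other than the nullity from a matrix. The first tests the whole diagonal with a single extra row, and in doing so replaces $t$ by $t/2$. It rests on the usual analysis of bordered symmetric matrices; compare \cite{BBCP}.

\begin{lemma}
\label{filter}Let $M$ be a symmetric $N\times N$ matrix, and write $M^{a,e}=\begin{pmatrix}M&a\\a^{T}&e\end{pmatrix}$. Then
\[
\sum_{a\in\F^{N}}\sum_{e\in\F}(-1)^{e}\,t^{\nu(M^{a,e})}=2^{N}(t-1)\,[\diag(M)=0]\,(t/2)^{\nu(M)}.
\]
\end{lemma}

\begin{proof}
If $a\notin\im M$ then $M^{a,0}$ and $M^{a,1}$ both have rank $r(M)+2$, and their terms cancel. If $a=Mv$ then $M^{a,e}$ is congruent to the direct sum of $M$ and the $1\times1$ matrix $(e+\diag(M)\cdot v)$. The two terms then contribute $(t-1)t^{\nu(M)}(-1)^{\diag(M)\cdot v}$. Each such $a$ arises from $2^{\nu(M)}$ vectors $v$, and the sum of $(-1)^{\diag(M)\cdot v}$ over all $v$ is $2^{N}[\diag(M)=0]$.
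\end{proof}

The second identity reads a trace. For any matrix $R$ write $\widehat{R}=\begin{pmatrix}0&R\\R^{T}&0\end{pmatrix}$. For an alternating $2H\times2H$ matrix $Z$ let $\sigma(Z)=\sum_{s=1}^{H}Z_{s,H+s}$, and put
\[
\Phi_{H}(\tau)=\prod_{i=0}^{H-1}(\tau^{2}-4^{i}).
\]

\begin{lemma}
\label{trace}For every $H\times H$ matrix $R$ and every number $\tau$,
\[
\sum_{Z\ \mathrm{alternating}}(-1)^{\sigma(Z)}\tau^{\nu(\widehat{R}+Z)}=(-1)^{\tr R}\,\Phi_{H}(\tau).
\]
\end{lemma}

\begin{proof}
Substituting $Z+\widehat{R}$ for $Z$ reduces the claim to the case $R=0$. The left side is then a monic polynomial of degree $H$ in $\tau^{2}$. It is enough to show that it vanishes at $\tau=2^{i}$ for $0\leq i<H$. Counting $i$-tuples of kernel vectors gives
\[
2^{i\nu(Z)}=2^{-2Hi}\sum_{U,V}(-1)^{\tr(U^{T}ZV)},
\]
where $U$ and $V$ range over the $2H\times i$ matrices. Moreover $\tr(U^{T}ZV)=\sum_{p<p'}Z_{pp'}(UV^{T}+VU^{T})_{pp'}$. So the sum of $(-1)^{\sigma(Z)+\tr(U^{T}ZV)}$ over $Z$ is zero unless $UV^{T}+VU^{T}=\widehat{I}$. That cannot happen, because $\widehat{I}$ has rank $2H>2i$.
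\end{proof}

Say that a multilinear polynomial $f\in\F[z_{1},\ldots,z_{n}]$ is \emph{$(d,\Delta)$-sparse} if its degree is at most $d$ and each variable occurs in at most $\Delta$ monomials. Let $|z|$ be the number of ones in $z$, and let
\[
T(f)=\sum_{z\in\F^{n}}\lambda^{|z|}(-1)^{f(z)}.
\]

\begin{theorem}
\label{encode}For all positive integers $d,\Delta$ and every $\delta>0$ there is an integer $H$ with the following property. Suppose $x\neq1$ and $(t-1)\Phi_{H}(t/2)\neq0$. Given a $(d,\Delta)$-sparse polynomial $f$ in $n$ variables, one can express $T(f)$, in time $O^{*}(2^{2\delta n})$, as a linear combination of $O(2^{2\delta n})$ values $q(G)$. Each $G$ is unweighted and has at most $(1+\delta)n+O(1)$ vertices. If $t\neq-1$, the graphs may be taken to be simple.
\end{theorem}

The difficulty is that a vertex changes a matrix only by a term of rank one, while a variable must be used in several monomials. We gather the variables into blocks, and we let each block supply several separate matrices that contain all of its variables. Reading these matrices produces unwanted products as well as the monomials of $f$. The blocks are chosen so that the unwanted products stay off the diagonal, where the trace does not see them.

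\bigskip

\begin{proof}
A constant term changes only the sign of $T(f)$, so assume there is none. Order the variables within each monomial arbitrarily.

\medskip

Step 1. \emph{Constants.} A monomial shares variables with fewer than $d\Delta$ others. So we can color the monomials with $d\Delta$ colors in such a way that monomials of the same color are disjoint. A \emph{label} is a pair $(\kappa,i)$, where $\kappa$ is a color and $1\leq i\leq d$. There are $K=d^{2}\Delta$ labels.

Put $r=2K$. For each label choose a $K$-element set $P_{\kappa,i}\subseteq\{1,\ldots,r\}$, so that these $K$ sets and their $K$ complements are all distinct. This is possible because $\binom{2K}{K}\geq2K$. Choose $m\geq3$ so large that $b=(m-1)^{r}$ satisfies
\begin{equation}
(m^{r}-b)+4Km^{K}+2rm^{r-1}\leq\delta b.\label{small}
\end{equation}

\medskip

Step 2. \emph{Blocks.} Given a partition of the variables into blocks, let $\Gamma$ be the bipartite multigraph on the monomials and the blocks that has one edge from $\mu$ to $B$ for each variable of $\mu$ in $B$. Let $\Gamma_{\kappa}$ be the subgraph formed by the edges at monomials of color $\kappa$. We construct a partition in which no $\Gamma_{\kappa}$ has a cycle of length at most $2d$.

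Begin with singleton blocks. Each $\Gamma_{\kappa}$ is then a forest. As long as it is possible, pick $b$ singleton blocks whose pairwise distances in the current $\Gamma$ exceed $2d$, and merge them. A new cycle in $\Gamma_{\kappa}$ comes from a path between two of the merged singletons, so its length exceeds $2d$. Degrees in $\Gamma$ never exceed $\max\{d,b\Delta\}$, so balls of radius $2d$ have bounded size. A greedy choice therefore succeeds until only $O(1)$ singletons remain. We end with at most $n/b+O(1)$ blocks.

The same bound on balls gives an integer $H$, depending only on $d$, $\Delta$ and $b$, and a map $s$ from the monomials to $\{1,\ldots,H\}$, such that $s(\mu)\neq s(\mu')$ whenever $\mu\neq\mu'$ are at distance at most $2d$ in the final $\Gamma$.

\medskip

Step 3. \emph{Grids.} Give each block its own copy of the grid $\{1,\ldots,m\}^{r}$. Identify the variables of the block with distinct points of $\{1,\ldots,m-1\}^{r}$, and discard any unused points of this smaller grid. Let $\Omega$ be the set of remaining points in all the grids. We regard vectors $Y\in\F^{\Omega}$ as vanishing at discarded points.

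A \emph{line} is an axis-parallel line in one of the grids, and $Y$ is \emph{balanced} if it sums to zero on every line. In one grid the balanced vectors form the $r$th tensor power of the even-weight code of length $m$. Hence each $z\in\F^{n}$ extends to exactly one balanced $Y$.

For each block and each label $(\kappa,i)$, introduce $m^{K}$ \emph{in-ports}, one for each assignment of values to the coordinates in $P_{\kappa,i}$. Introduce $m^{K}$ \emph{out-ports} in the same way, using the complementary coordinates. A point $p$ of the block's grid is \emph{attached} to the ports that agree with it. So for each label it is attached to one in-port $\mathrm{in}_{\kappa,i}(p)$ and one out-port $\mathrm{out}_{\kappa,i}(p)$.

Consider two ports, possibly equal. If they are an in-port and an out-port with the same block and label, exactly one grid point is attached to both. In every other case the points attached to both form a disjoint union of lines, possibly empty. Indeed, two of our $K$-element coordinate sets cover all $r$ coordinates only if they are complementary.

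Let $u_{p}$ be the indicator vector of the ports to which $p$ is attached, with the in-ports listed first. It follows that for balanced $Y$,
\begin{equation}
\sum_{p}Y_{p}u_{p}u_{p}^{T}=\widehat{X}.\label{gram}
\end{equation}
Here $X$ has rows indexed by in-ports and columns indexed by out-ports. Its entry in position $(\mathrm{in}_{\kappa,i}(p),\mathrm{out}_{\kappa,i}(p))$ is $Y_{p}$, and it vanishes between ports with different blocks or different labels.

\medskip

Step 4. \emph{Wires.} Introduce $H$ \emph{sources} and $H$ \emph{sinks}. A monomial $\mu$ of color $\kappa$, with variables $p_{1},\ldots,p_{g}$ in order, supplies the following wires:
\begin{gather*}
\text{source }s(\mu)\rightarrow\mathrm{in}_{\kappa,1}(p_{1}),\qquad\mathrm{out}_{\kappa,g}(p_{g})\rightarrow\text{sink }s(\mu),\\
\mathrm{out}_{\kappa,i}(p_{i})\rightarrow\mathrm{in}_{\kappa,i+1}(p_{i+1})\quad(1\leq i<g).
\end{gather*}
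Let $E$, $W$ and $F$ be the matrices that count, modulo 2, the wires from sources to in-ports, from out-ports to in-ports, and from out-ports to sinks. The matrix $X$ preserves labels and $W$ increases the index $i$, so $WX$ is nilpotent. Define the $H\times H$ matrix
\[
R=EX(I+WX)^{-1}F=\sum_{g=1}^{d}EX(WX)^{g-1}F.
\]
We claim that if $Y$ is the balanced extension of $z$, then
\begin{equation}
\tr R=f(z).\label{tr}
\end{equation}

Expand $\tr R$ as a sum over sequences of wires. In each term all wires have the same color $\kappa$. They are supplied by monomials $\mu_{0},\ldots,\mu_{g}$ with $s(\mu_{0})=s(\mu_{g})$, and between consecutive wires the term uses entries of $X$ in blocks $B_{1},\ldots,B_{g}$, where $g\leq d$. This gives a walk
\[
\mu_{0},B_{1},\mu_{1},\ldots,B_{g},\mu_{g}
\]
in $\Gamma_{\kappa}$. It enters $B_{i}$ along the edge of the $i$th variable of $\mu_{i-1}$, and leaves along the edge of the $i$th variable of $\mu_{i}$.

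The choice of $s$ forces $\mu_{0}=\mu_{g}$. The walk is thus closed and has length at most $2d$. By Step 2 its edges form a forest, so it uses each of them an even number of times. But an edge that represents the $i$th variable of a monomial can be used only on entering or leaving $B_{i}$. Therefore these two edges coincide, and $\mu_{i-1}=\mu_{i}$ for every $i$. So the terms of $\tr R$ correspond bijectively to the monomials of $f$. The term for $\mu$ is $Y_{p_{1}}\cdots Y_{p_{g}}=\mu(z)$, which proves (\ref{tr}).

\medskip

Step 5. \emph{Matrices.} Let
\[
C(X)=\begin{pmatrix}0&0&E\\0&X&I\\F&I&W\end{pmatrix}.
\]
Its rows are indexed by the sources, the in-ports and new copies of the out-ports. Its columns are indexed by the sinks, the out-ports and new copies of the in-ports. The lower right $2\times2$ block is invertible because $I+WX$ is, and its Schur complement is $R$. Let $Z$ be an alternating matrix indexed by the sources and sinks, padded with zeros where necessary. Taking a Schur complement in the symmetric matrix gives
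\begin{equation}
\nu(\widehat{C(X)}+Z)=\nu(\widehat{R}+Z).\label{schur}
\end{equation}

Let $M_{Z}$ be the direct sum of $\widehat{C(0)}+Z$ and one copy of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for each line $L$, with indices $L$ and $L'$. Let $N$ be its order. For $p\in\Omega$, let $w_{p}\in\F^{N}$ have ones at the ports to which $p$ is attached and at the indices $L$ of the lines through $p$. It has zeros elsewhere, in particular at the copies of ports and at the indices $L'$. Put
\[
M_{Z}(Y)=M_{Z}+\sum_{p}Y_{p}w_{p}w_{p}^{T}.
\]

The diagonal entry of $M_{Z}(Y)$ at $L$ is the sum of $Y$ on $L$. The diagonal entry at a port is a sum of such line sums, and the other diagonal entries vanish. Hence $\diag(M_{Z}(Y))=0$ if and only if $Y$ is balanced.

Row $L'$ has its only nonzero entry in column $L$, and symmetrically for column $L'$. So deleting the indices $L$ and $L'$ does not change the nullity. For balanced $Y$, deleting all these pairs leaves $\widehat{C(X)}+Z$, by (\ref{gram}). Thus (\ref{schur}) gives $\nu(M_{Z}(Y))=\nu(\widehat{R}+Z)$.

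\medskip

Step 6. \emph{Graphs.} For $a\in\F^{N}$ and $e\in\F$, define a weighted graph $G_{Z,a,e}$ as follows. It has $N+1$ forced vertices, which induce the graph with adjacency matrix $M_{Z}^{a,e}$. It also has a looped vertex for each $p\in\Omega$, whose other neighbors are precisely the forced vertices in the support of $w_{p}$. This vertex is plain if $p$ is a variable, and neutral otherwise.

Any set of vertices from $\Omega$ induces an identity matrix. Taking the Schur complement of that matrix in (\ref{sum}) gives
\[
q(G_{Z,a,e})=\sum_{Y\in\F^{\Omega}}\lambda^{|z|}\,t^{\nu(M_{Z}(Y)^{a,e})},
\]
where $z$ is the restriction of $Y$ to the variables. Sum over $a$ and $e$ using Lemma \ref{filter}; only balanced $Y$ survive. Then sum over $Z$ using Lemma \ref{trace} and (\ref{tr}). The result is
\[
\sum_{Z,a,e}(-1)^{\sigma(Z)+e}\,q(G_{Z,a,e})=2^{N}(t-1)\,\Phi_{H}(t/2)\,T(f).
\]

There are $n$ plain vertices. The left side of (\ref{small}) counts the other vertices contributed by one block, and $2H+1$ vertices belong to no block. So at most $\delta n+O(1)$ vertices are not plain. In particular $N\leq\delta n+O(1)$, and our sum has $O(2^{\delta n})$ terms. If $t\neq-1$, apply Lemma \ref{lift} to each term. In either case Lemma \ref{plain} then replaces each term by $O(2^{\delta n})$ unweighted ones.
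\end{proof}

\section{Satisfying assignments}

We use the counting form of the sparsification lemma, proved by Dell, Husfeldt, Marx, Taslaman and Wahl\'{e}n \cite[Appendix A]{DHM}.

\begin{lemma}
\label{sparse}For every $k\geq2$ and $\delta>0$ there is a constant $c$ with the following property. From a $k$-CNF formula in $n$ variables one can compute, in time $O^{*}(2^{\delta n})$, at most $2^{\delta n}$ $k$-CNF formulas in the same variables, whose sets of satisfying assignments partition that of the given formula. In each of them every variable occurs at most $c$ times.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} (b)]
We may assume $\varepsilon<1$. Choose $\delta>0$ and $\varepsilon'>0$, depending only on $\varepsilon$, so that
\[
2^{5\delta}(2-\varepsilon)^{1+\delta}\leq2-\varepsilon'.
\]
Choose $D$ with $(D+2)^{1/D}\leq2^{\delta}$. Fix any $k\geq2$, and let $\varphi$ be one of the formulas produced by Lemma \ref{sparse}. It has at most $cn$ clauses.

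Divide the clauses into at most $\delta n+1$ groups of at most $\lceil c/\delta\rceil$ clauses. Let $g_{1},g_{2},\ldots$ be the $\{0,1\}$-valued functions that say whether the respective groups are satisfied. Also divide the variables into $\lceil n/D\rceil$ sets $J$ of size at most $D$. The number of satisfying assignments of $\varphi$ is
\[
\sum_{z\in\F^{n}}\lambda^{|z|}\prod_{J}\lambda^{-|z_{J}|}\prod_{i}g_{i}(z).
\]

Every $\{0,1\}$-valued function $g$ is given by a multilinear polynomial over $\F$ in the variables on which it depends, and $g=(1-(-1)^{g})/2$. So each $g_{i}$ is a linear combination of two sign functions. Likewise
\[
\lambda^{-|z_{J}|}=\sum_{h=0}^{D}\lambda^{-h}\,[\,|z_{J}|=h\,]
\]
is a linear combination of $D+2$ sign functions, one of them constant.

Multiplying out expresses the number of satisfying assignments as a linear combination of $O(2^{2\delta n})$ sums $T(f)$. Each $f$ is a sum of polynomials in at most $d=\max\{D,k\lceil c/\delta\rceil\}$ variables each, and a variable appears in at most $c+1$ of these polynomials. Hence $f$ is $(d,\Delta)$-sparse with $\Delta=(c+1)2^{d}$.

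As $(x,y)$ is not exceptional, $(t-1)\Phi_{H}(t/2)\neq0$ for every $H$, so Theorem \ref{encode} applies. Altogether, the original formula gives rise to $O(2^{5\delta n})$ unweighted graphs with at most $(1+\delta)n+O(1)$ vertices each, and they are simple if $t\neq-1$. All coefficients have polynomial length. So the satisfying assignments can be counted in time $O^{*}((2-\varepsilon')^{n})$. Since $\varepsilon'$ does not depend on $k$, \#SETH fails.
\end{proof}

The saving in Theorem \ref{fast} shrinks as $j$ grows. Some such decay is unavoidable.

\begin{corollary}
Assume \#SETH. For every $\varepsilon>0$ there is a $j_{0}$ such that, at any point with $t=\pm2^{j}$ and $j>j_{0}$, $q$ cannot be evaluated on unweighted simple graphs in time $O^{*}((2-\varepsilon)^{n})$.
\end{corollary}

\begin{proof}
Choose $\delta$ and $\varepsilon'$ as above, and let $k$ be the clause width that \#SETH supplies for $\varepsilon'$. The preceding proof uses a single value of $H$ for this $k$, and that value does not depend on $(x,y)$. Since $\Phi_{H}(\pm2^{j-1})\neq0$ for $j>H$, we may take $j_{0}=H$.
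\end{proof}

We have not tried to optimize $\gamma$ in Theorem \ref{fast}, and we do not know the best base on the lines $t=\pm2^{j}$.

\section{Reductions and computation trees}

Recall the reductions of \cite[Section 3]{Tr}. Each deletes a vertex $b$ and changes the weights of another vertex $a$ so that $q$ is preserved. Either $b$ is unlooped and pendant on $a$, or $a$ and $b$ are twins. Twins are both looped or both unlooped, may be adjacent or not, and have the same neighbors outside $\{a,b\}$. Recall also the composition $G_{1}\ast G_{2}$ of two graphs that share one unlooped, unweighted vertex $a$. It is formed by joining the neighbors of $a$ in $G_{1}$ to the neighbors of $a$ in $G_{2}$, and then deleting $a$.

\begin{corollary}
\label{kernel}Suppose a weighted graph $G$ is given in one of the following ways.

(i) $G$ comes with a sequence of pendant-twin reductions, after which every component has at most $s$ vertices.

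(ii) $G$ is simple, and comes as an iterated composition of graphs with at most $s$ vertices each.

\noindent Then $q(G)$ can be evaluated in time $O^{*}(2^{s})$ at every point. At an exceptional point it can be evaluated in time $O^{*}((2-\varepsilon)^{s})$ for some $\varepsilon>0$. Assuming \#SETH, the base 2 cannot be lowered at any other point, apart from $t=-1$ in case (ii).
\end{corollary}

\begin{proof}
In case (i), carry out the reductions and multiply the values of the components. These values are found from the definition or from Theorem \ref{main} (a).

In case (ii), if $(x-1)^{2}=(y-1)^{2}$ then $q(G)$ is a product over the vertices. Otherwise choose a piece $G_{1}$ that is attached to the rest $G_{2}$ at a single vertex $a$. By \cite[Section 4]{Tr}, $q(G_{1}\ast G_{2})$ is the value of $q$ on $G_{2}$ after $a$ is given the weights that solve
\begin{align*}
q(G_{1}-a)&=(y-1)\alpha(a)+\beta(a),\\
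q(G_{1})&=((x-1)^{2}+y-1)\alpha(a)+y\beta(a).
\end{align*}
So two evaluations on at most $s$ vertices remove one piece. In both cases the weights keep polynomial length, since each is a sum over subsets of the original vertices it replaces.

For the lower bound, take $s=n$ in Theorem \ref{main} (b).
\end{proof}

Case (i) with $s=1$ is Traldi's polynomial-time theorem. The graphs that give the lower bound are close to the ones his theorem covers. After at most $\delta n+O(1)$ vertices are deleted, the graphs of Theorem \ref{encode} have no edges other than loops, and their simple versions are complete.

\bigskip

For the computation trees of \cite{Tr} no hypothesis is needed. At a simple graph, such a tree may branch at an edge $ab$ into re-weighted versions of $G-a$ and $G^{ab}-b$. Here the pivot $G\mapsto G^{ab}$ is an involution on the graphs that contain the edge $ab$. The tree may instead perform a pendant-twin reduction or remove an isolated vertex, and it ends at the empty graph. The lower bounds in \cite{Tr} exclude reductions of unlooped adjacent twins. The following worst-case bound allows them.

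\begin{proposition}
For every $n$ there is a simple $n$-vertex graph all of whose computation trees have at least $2^{n-O(\sqrt{n\log n})}$ leaves.
\end{proposition}

\begin{proof}
Every step removes one vertex. There are six kinds of step: two branches, two twin reductions, the pendant reduction, and the removal of an isolated vertex. So a path from the root to a leaf is described by one of at most $(6n^{2})^{n}$ words.

Fix a word, and let $G$ be a uniformly random simple graph. We claim that, conditional on the first several steps being applicable, the current graph is uniformly random on its vertex set. A branching step preserves this property, because the pivot is a bijection. Any other step deletes a vertex $b$, and is applicable for exactly one choice of the neighborhood of $b$ given the rest of the graph. So it too preserves the property, and at a graph with $h$ vertices it is applicable with probability $2^{-(h-1)}$.

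A word with $\rho$ non-branching steps is therefore applicable with probability at most $2^{-\rho(\rho-1)/2}$. By the union bound, some $G$ admits no word with $\rho(\rho-1)/2>n\log_{2}(6n^{2})$. In any computation tree for this $G$, every path from the root to a leaf branches at least $n-O(\sqrt{n\log n})$ times.
\end{proof}

Consequently the algorithm of Theorem \ref{fast} is exponentially faster, in the worst case, than any strategy for building these trees.

\bigskip

Our results leave two related questions open. The graphs of Section 4 are not bipartite, and we do not know whether Theorem \ref{main} (b) has a counterpart for bipartite graphs. Also, the composition formula of \cite{Tr} for looped graphs involves three weights rather than two. We do not know the best base in Corollary \ref{kernel} (ii) when loops are allowed.

\end{document}
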